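\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Pro]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Znil}{\mathbb Z_{\mathrm{nil}}}
\newcommand{\e}{_{\mathrm e}}
\newcommand{\ee}{_{\mathrm{ee}}}
\newcommand{\ox}{\otimes}
\newcommand{\tl}{\mathbin{\underline{\circledcirc}}}
\newcommand{\tb}{\mathbin{\bar\otimes}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Ab}{\mathsf{Ab}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Cok}{\mathsf{Coker}}

\begin{document}

\title{Linear algebra of the tensor product of square groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
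Baues, Jibladze and Pirashvili showed that square groups form a symmetric
monoidal category whose tensor product extends that of abelian groups. We give
a short self-contained proof, in which the associativity, unit and symmetry
isomorphisms, together with their coherence, are inherited from abelian groups.
\end{abstract}

\maketitle

A tensor product of groups which is additive in each variable depends only on
the abelianizations. One way to get beyond $(\Ab,\ox,\ZZ)$ is to give the
groups extra structure, which then controls the failure of additivity. Baues,
Jibladze and Pirashvili \cite{BJP} did this with square groups, which had been
introduced in \cite{BP} to describe quadratic endofunctors of the category of
groups. Their main result is the following.

\begin{Main}
The category $\SG$ of square groups is symmetric monoidal under the product
$\tl$, with unit $\Znil$. On abelian groups $\tl$ is the ordinary tensor
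product.
\end{Main}

The only earlier proof known to us is the original one
\cite[Section~6]{BJP}, on which later applications such as \cite{BM} rely. It is
a direct verification. The product is first constructed as a pre-square group,
and its quadratic map is obtained by means of normal forms in free nilpotent
groups. Associativity passes through a triple tensor product with eight
families of relations. Each structure isomorphism has to be shown to respect
the relations and the quadratic map, and then the pentagon, the triangle and
two hexagons are checked on generators.

We replace these steps by one observation. A square group $M$ determines a
\emph{linear datum} $LM$, consisting of two abelian groups and three linear or
bilinear maps, and $L$ turns $\tl$ into the ordinary tensor product. The
functor $L$ loses information in general, but it is fully faithful on a
subcategory which is closed under $\tl$ and contains $\Znil$ and all free square
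groups. This subcategory is therefore symmetric monoidal because $\Ab$ is, and
the structure descends to all square groups. The tool throughout is an explicit
right adjoint $W$ of $L$. It provides the quadratic map of $M\tl N$, it gives
the full faithfulness, and it computes $L$ on free objects. No relation has to
be checked for any structure isomorphism, and no coherence diagram has to be
computed.

The strategy is borrowed from the theory of Witt vectors, where one computes
with ghost components on free objects and then passes to quotients. Closest to
our use of it are the constructions of lax monoidal structures on Witt vectors
with coefficients by Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP} and by
Read \cite{Read}, which also involve permutation modules and reflexive
coequalizers. The functor $W$ is modelled on the square group of an abelian
group with cosymmetry \cite[Section~16]{BJP}, a construction going back to
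Jibladze \cite{Ji}. Those square groups do not include the free ones, and in
\cite{BJP} they play no part in the proof of the theorem. The identities of
Lemma~\ref{identities}, the derivation of the commutator formula
\eqref{commutator}, the multiplicativity of $\Delta$ and Lemma~\ref{coeq} are
already found in \cite{BP} or \cite{BJP}. We prove all of them here.

Groups are written additively, and $[x,y]=-x-y+x+y$. For monoidal categories we
refer to \cite{ML}. Section numbers of \cite{BJP} are those of the arXiv
version. Apart from elementary category theory, we use without proof only the
general facts on varieties of algebras stated in Section~\ref{varieties}.

\section{Square groups and their tensor product}

This section contains the definitions of \cite{BJP} and the precise form of the
theorem. A map $H$ from a group to an abelian group is \emph{quadratic} if its
\emph{cross-effect} $(x|y)=H(x+y)-Hx-Hy$ is additive in each variable.

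\begin{De}
A \emph{square group} $M$ consists of a group $M\e$, an abelian group $M\ee$, a
quadratic map $H:M\e\to M\ee$ and a homomorphism $P:M\ee\to M\e$ such that
\[
(Pa|x)=0=(x|Pa),\qquad P(x|y)=[x,y],\qquad PHPa=2Pa
\]
for $x,y\in M\e$ and $a\in M\ee$. A morphism is a pair of homomorphisms
commuting with $H$ and $P$.
\end{De}

Abelian groups are the square groups with $M\ee=0$. The square group $\Znil$
has $\ZZ$ on both levels, $P=0$ and $H(n)=\binom n2$. In any square group one
puts
\[
T=HP-1,\qquad \Delta x=HPHx+H(2x)-4Hx.
\]

\begin{De}\label{tensor}
Let $M$ and $N$ be square groups. Put $(M\tl N)\ee=M\ee\ox N\ee$. Let
$(M\tl N)\e$ be the group with generators $x\tl y$ and $a\tb b$, where
$x\in M\e$, $y\in N\e$, $a\in M\ee$, $b\in N\ee$, and relations
\begin{enumerate}
\item[(R1)] $a\tb b$ is central, and additive in $a$ and in $b$;
\item[(R2)] $x\tl(y+y')=x\tl y+x\tl y'$;
\item[(R3)] $(x+x')\tl y=x\tl y+x'\tl y+(x'|x)\tb Hy$;
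\item[(R4)] $x\tl Pb=(x|x)\tb b$;
\item[(R5)] $Pa\tl y=a\tb\Delta y$;
\item[(R6)] $Ta\tb Tb=-a\tb b$.
\end{enumerate}
Put $P(a\ox b)=a\tb b$, and let $H$ be the quadratic map with
\[
H(x\tl y)=(x|x)\ox Hy+Hx\ox\Delta y,\qquad H(a\tb b)=a\ox b-Ta\ox Tb,
\]
whose cross-effect satisfies $(x\tl y\,|\,x'\tl y')=(x|x')\ox(y|y')$ and
vanishes if either argument is of the form $a\tb b$.
\end{De}

There is at most one such $H$, since two maps with the same cross-effect differ
by a homomorphism. Its existence is part of the theorem.

\begin{The}\label{main}
Definition~\ref{tensor} yields a functor $\tl:\SG\times\SG\to\SG$, and
$(\SG,\tl,\Znil)$ is a symmetric monoidal category. On the $\mathrm{ee}$-level
its structure isomorphisms are those of $(\Ab,\ox,\ZZ)$. On the
$\mathrm e$-level the associativity isomorphism $\alpha$ and the symmetry
$\tau$ satisfy
\begin{align*}
\alpha((x\tl y)\tl z)&=x\tl(y\tl z),&
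 \tau(x\tl y)&=y\tl x-Hy\tb THx,\\
\alpha((a\tb b)\tl z)&=a\tb(b\ox\Delta z),&
 \tau(a\tb b)&=b\tb a,\\
\alpha((a\ox b)\tb c)&=a\tb(b\ox c),
\end{align*}
and the unit isomorphisms send $1\tl x$ and $x\tl1$ to $x$. The element
$x\tl(b\tb c)=(x|x)\tb(b\ox c)$ is the image of $((x|x)\ox b)\tb c$ under
$\alpha$. For abelian groups $M$ and $N$ one has $M\tl N=M\ox N$.
\end{The}

The functor is constructed in Section~\ref{existence}, and the proof is
completed in Section~\ref{monoidal}.

\section{Preliminaries on square groups}

\subsection{Basic identities}
In a square group $M$ the image of $P$ contains all commutators, and it is
central because $[Pa,x]=P(Pa|x)=0$. We write $\bar M$ for the abelian group
$\Cok(P)$ and $\bar x$ for the class of $x\in M\e$. To avoid signs we work with
\[
t=-T=1-HP.
\]

\begin{Le}\label{identities}
The map $t$ is an additive involution of $M\ee$, and
\begin{equation}\label{basic}
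Pt=-P,\qquad t(x|y)=(y|x),\qquad (1+t)Hx=(x|x)-\Delta x.
\end{equation}
The map $\Delta$ is additive, $\Delta P=0$ and $t\Delta=\Delta$.
\end{Le}

\begin{proof}
Since $(Pa|Pb)=0$, the map $t$ is additive. From $PHP=2P$ we get $Pt=-P$, and
so $t^2=t-HPt=t+HP=1$. Applying $H$ to $x+y=y+x+P(x|y)$ gives
$(x|y)=(y|x)+HP(x|y)$, which is the second identity. The third is the
definition of $\Delta$, because $H(2x)=2Hx+(x|x)$. It shows that $\Delta x$ is
fixed by $t$, that the cross-effect of $\Delta$ is
$(x|y)+(y|x)-(1+t)(x|y)=0$, and that $\Delta Pa=-(1+t)(1-t)a=0$.
\end{proof}

\subsection{Square groups as a variety}\label{varieties}
Square groups are two-sorted algebras defined by finitary operations and
equations. In any such variety, with one sort or several, the following
standard facts hold \cite{ARV}. There is a free algebra on any sets of
generators. A diagram $M''\rightrightarrows M'\to M$, in which the two parallel
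arrows have a common section, is a coequalizer if and only if it is a
coequalizer of sets in each sort. Such coequalizers are called
\emph{reflexive}. In particular every surjection is the reflexive coequalizer
of its kernel pair. Finally, a product of two reflexive coequalizer diagrams of
sets is again a reflexive coequalizer.

\section{Square groups versus linear data}

\begin{De}
A \emph{linear datum} $X=(A,B)$ consists of abelian groups $A$ and $B$, an
additive involution $t$ of $B$, a bilinear map $(-|-):A\times A\to B$ and a
homomorphism $\Delta:A\to B$, such that $t(u|v)=(v|u)$ and $t\Delta=\Delta$.
Pairs of homomorphisms preserving $t$, $(-|-)$ and $\Delta$ are the morphisms
of the category $\LD$ of linear data.
\end{De}

By Lemma~\ref{identities} there is a functor
\[
L:\SG\to\LD,\qquad LM=(\bar M,M\ee).
\]
The tensor product of two linear data is $(A\ox A',B\ox B')$, equipped with
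$t\ox t$, $\Delta\ox\Delta$ and
\[
(u\ox u'\,|\,v\ox v')=(u|v)\ox(u'|v').
\]
The datum $L\Znil$ is $(\ZZ,\ZZ)$ with $t=\Delta=1$ and $(m|n)=mn$. All three
operations act factorwise, so the associativity, symmetry and unit isomorphisms
of $\Ab$ preserve them. Hence $(\LD,\ox,L\Znil)$ is a symmetric monoidal
category.

To go back from a linear datum $X=(A,B)$ to a square group, we take all
solutions of the last equation in \eqref{basic}. Since $(-|-)$ is bilinear, the
set $A\times B$ is a group under
\[
(u,h)+(v,k)=(u+v,\;h+k+(u|v)).
\]
The map $(u,h)\mapsto(u|u)-\Delta u-(1+t)h$ is a homomorphism from this group
to $B$, because $(1+t)(u|v)=(u|v)+(v|u)$. Let $(WX)\e$ be its kernel:
\[
(WX)\e=\{(u,h)\in A\times B\ :\ (1+t)h=(u|u)-\Delta u\}.
\]
Put
\[
(WX)\ee=B,\qquad H(u,h)=h,\qquad Pb=(0,(1-t)b).
\]

\begin{Pro}\label{adjoint}
This defines a functor $W:\LD\to\SG$ which is right adjoint to $L$. The unit
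$\eta:M\to WLM$ is the identity on $M\ee$, and $\eta(x)=(\bar x,Hx)$ for
$x\in M\e$.
\end{Pro}

\begin{proof}
The cross-effect of $H$ at $(u,h)$, $(v,k)$ is $(u|v)$. It is biadditive and
vanishes if either argument lies in the image of $P$. The commutator of the
same two elements is $(0,(u|v)-(v|u))=P(u|v)$, and $PHP=2P$ since
$(1-t)^2=2(1-t)$. Thus $WX$ is a square group, functorial in $X$. In it $1-HP$
is the given $t$, and $\Delta(u,h)=\Delta u$ by \eqref{basic}. So the first
projection and the identity of $B$ form a morphism $c:LWX\to X$. On the other
hand, $\eta$ takes values in $WLM$ by \eqref{basic}, and it preserves $+$, $H$
and $P$ by construction.

A morphism $(f,g):LM\to X$ therefore gives a morphism
$W(f,g)\circ\eta:M\to WX$, namely
\[
x\mapsto(f\bar x,\;gHx),\qquad a\mapsto ga.
\]
Every morphism $\varphi:M\to WX$ has this form for exactly one $(f,g)$, namely
$c\circ L\varphi$, because the second coordinate of $\varphi\e(x)$ is
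$H\varphi\e(x)=\varphi\ee(Hx)$.
\end{proof}

\section{The tensor product as a square group}\label{existence}

The following proof is the only place where we check that a formula respects
the relations (R1)--(R6).

\begin{Pro}\label{product}
Definition~\ref{tensor} yields a functor $\tl:\SG\times\SG\to\SG$. Sending the
class of $x\tl y$ to $\bar x\ox\bar y$ gives a natural identification
\[
L(M\tl N)=LM\ox LN.
\]
\end{Pro}

\begin{proof}
Write $E=(M\tl N)\e$ and $X=(A,B)=LM\ox LN$. The involution of $B$ is
$t\ox t=T\ox T$. By (R1) and (R6), $P:B\to E$ is a homomorphism with central
image, and $Pt=-P$. Expanding $(x'+x)\tl(y+y')$ by (R2) and (R3) in the two
possible orders gives
\begin{multline*}
x'\tl y+x\tl y+x'\tl y'+x\tl y'+(x|x')\tb(Hy+Hy')\\
=x'\tl y+x'\tl y'+x\tl y+x\tl y'+(x|x')\tb H(y+y'),
\end{multline*}
and after cancellation
\begin{equation}\label{commutator}
[x\tl y,\;x'\tl y']=(x|x')\tb(y|y').
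\end{equation}
Hence $E/P(B)$ is abelian, and (R2)--(R5) present it as
$\bar M\ox\bar N=A$. Commutators in $E$ are central, hence biadditive, so
\eqref{commutator} implies $[e,e']=P(\bar e|\bar e')$ for all $e,e'\in E$.

We obtain $H$ from a homomorphism $E\to(WX)\e$. Put
$h(x,y)=(x|x)\ox Hy+Hx\ox\Delta y$. As $(x|x)$ and $\Delta y$ are fixed by $t$,
\eqref{basic} gives
\begin{align*}
(1+t)h(x,y)&=(x|x)\ox\bigl((y|y)-\Delta y\bigr)
 +\bigl((x|x)-\Delta x\bigr)\ox\Delta y\\
&=(x|x)\ox(y|y)-\Delta x\ox\Delta y.
\end{align*}
So the assignment
\[
x\tl y\mapsto(\bar x\ox\bar y,\;h(x,y)),\qquad
a\tb b\mapsto(0,\;(1-t)(a\ox b))
\]
takes values in $(WX)\e$. It plainly respects (R1), (R6) and the first
coordinates of (R2)--(R5). The second coordinates of (R2)--(R5) are the
following four identities, which follow from Lemma~\ref{identities}:
\begin{align*}
h(x,y+y')-h(x,y)-h(x,y')&=(x|x)\ox(y|y'),\\
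h(x+x',y)-h(x,y)-h(x',y)&=(x|x')\ox(Hy+\Delta y)+(x'|x)\ox Hy\\
 &=(x|x')\ox(y|y)+(1-t)\bigl((x'|x)\ox Hy\bigr),\\
h(x,Pb)&=(x|x)\ox(1-t)b=(1-t)\bigl((x|x)\ox b\bigr),\\
h(Pa,y)&=\bigl((1-t)a\bigr)\ox\Delta y=(1-t)(a\ox\Delta y).
\end{align*}
We get a homomorphism $E\to(WX)\e$ with first coordinate $e\mapsto\bar e$.
Define $H$ to be its second coordinate.

By the group law of $WX$, the cross-effect of $H$ is $(\bar e|\bar e')$. Thus
$H$ is the map required in Definition~\ref{tensor}, and the first two axioms of
a square group hold. Moreover $HP=1-t$, so $PHP=P-Pt=2P$. Hence $M\tl N$ is a
square group with the same involution and cross-effect as $X$. It also has the
same $\Delta$, by \eqref{basic} and because $(\bar e,He)$ lies in $(WX)\e$.

Morphisms of square groups preserve every operation occurring in the relations
and in $h$. Therefore $E$, $P$, the homomorphism $E\to(WX)\e$, and with it $H$,
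are natural in $M$ and $N$.
\end{proof}

\section{Permutation square groups}

We now single out the square groups on which $\tl$ reduces to linear algebra.

\begin{De}
A square group $M$ is a \emph{permutation square group} if $M\ee$ is free
abelian on a basis which is permuted by $t$, and in which every element fixed
by $t$ has the form $(x|x)$ with $x\in M\e$. These objects form the full
subcategory $\Perm$ of $\SG$.
\end{De}

\begin{Pro}\label{faithful}
If $N\in\Perm$, then $\eta:N\to WLN$ is an isomorphism. Consequently an element
$x\in N\e$ is determined by $\bar x$ and $Hx$, and $L:\Perm\to\LD$ is fully
faithful.
\end{Pro}

\begin{proof}
Compare coefficients in the given basis. The kernel of $1+t$ is spanned by the
elements $b-tb$. The kernel of $1-t$ is spanned by the elements $b+tb$ and the
fixed basis elements $(z|z)$. It is killed by $P$, since $Pt=-P$ and
$P(z|z)=[z,z]=0$.

If $\eta(x)=0$, then $x=Pa$ with $(1-t)a=Hx=0$, so $x=0$. If
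$(\bar x,h)\in(WLN)\e$, then $(1+t)(h-Hx)=0$. Hence $h-Hx=(1-t)a$ for some $a$,
and $(\bar x,h)=\eta(x+Pa)$. So $\eta$ is an isomorphism, and $L$ induces the
bijection
\[
\Hom(M,N)\cong\Hom(M,WLN)\cong\Hom(LM,LN).\qedhere
\]
\end{proof}

\begin{Pro}\label{enough}
The subcategory $\Perm$ contains $\Znil$, is closed under $\tl$, and contains
all free square groups.
\end{Pro}

\begin{proof}
For $\Znil$ take the basis $1=(1|1)$. For $M\tl N$ take the products $a\ox b$
of basis elements. They are permuted by $t\ox t$. If $a\ox b$ is fixed, then so
are $a$ and $b$, and hence $a\ox b=(x|x)\ox(y|y)=(x\tl y\,|\,x\tl y)$ for some
$x$ and $y$.

Let $F$ be free on a set $S$ on the $\mathrm e$-level and a set $J$ on the
$\mathrm{ee}$-level. Consider the linear datum $Y=(\ZZ[S],C)$, where $C$ is
free abelian on the symbols
\[
(s|s'),\quad h_s,\quad th_s,\quad b_j,\quad tb_j
\qquad(s,s'\in S,\ j\in J).
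\]
The bilinear map and $t$ are as the notation indicates, with $t(s|s')=(s'|s)$,
and
\[
\Delta s=(s|s)-h_s-th_s.
\]
A morphism from $Y$ to a linear datum $X$ is a choice of images for all $s$,
$h_s$ and $b_j$, subject only to this last equation. The equation says that the
images of $s$ and $h_s$ form an element of $(WX)\e$. Hence, naturally in $X$,
\[
\Hom(Y,X)\cong\bigl((WX)\e\bigr)^S\times\bigl((WX)\ee\bigr)^J
\cong\Hom(F,WX)\cong\Hom(LF,X).
\]
By the Yoneda lemma $LF\cong Y$. The only fixed elements in the displayed basis
of $C$ are the $(s|s)$, so $F\in\Perm$.
\end{proof}

\begin{Rem}
The functor $L$ is not faithful on all of $\SG$. Let $N\ee=\ZZ$, $N\e=\ZZ/2$,
$H=0$, and let $P$ be the projection. Then $\bar N=0$, so $L$ kills the nonzero
morphism from the abelian group $\ZZ$ to $N$. This is why the next section is
needed.
\end{Rem}

\section{Passage to quotients}

\begin{Le}\label{coeq}
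The functor $\tl:\SG\times\SG\to\SG$ preserves reflexive coequalizers.
\end{Le}

\begin{proof}
Let $M''\rightrightarrows M'\to M$ and $N''\rightrightarrows N'\to N$ be
reflexive coequalizers. A homomorphism from $(M'\tl N')\e$ to a group $G$ is a
pair of maps $M'\e\times N'\e\to G$ and $M'\ee\times N'\ee\to G$ whose values
satisfy (R1)--(R6). Suppose that it coequalizes the two arrows from
$(M''\tl N'')\e$. By Section~\ref{varieties} the two maps then factor uniquely
through $M\e\times N\e$ and $M\ee\times N\ee$. The factored maps satisfy
(R1)--(R6), since every instance of a relation lifts to $M'$ and $N'$. Thus on
the $\mathrm e$-level we have a reflexive coequalizer of groups. The same
argument with bilinear maps applies on the $\mathrm{ee}$-level. By
Section~\ref{varieties} both levels are coequalizers of sets, and so the
diagram is a coequalizer in $\SG$.
\end{proof}

\begin{Le}\label{extension}
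Let $\Phi,\Psi:\SG^n\to\SG$ be functors, and assume that $\Phi$ preserves
reflexive coequalizers. Then every natural transformation $\theta:\Phi\to\Psi$
defined on $\Perm^n$ extends uniquely to $\SG^n$.
\end{Le}

\begin{proof}
For $M\in\SG^n$ let $FM$ be the tuple of free square groups on the underlying
sets of the entries of $M$, and let $\varepsilon_M:FM\to M$ be the natural
surjection. By Proposition~\ref{enough}, $FM\in\Perm^n$. Let
$d_0,d_1:K\rightrightarrows FM$ be the kernel pair of $\varepsilon_M$. Then
$\Phi(\varepsilon_M)$ is the coequalizer of $\Phi(d_0)$ and $\Phi(d_1)$, and in
particular it is surjective. Any extension must satisfy
\begin{equation}\label{descent}
\theta_M\circ\Phi(\varepsilon_M)=\Psi(\varepsilon_M)\circ\theta_{FM},
\end{equation}
so it is unique. For existence, naturality on $\Perm^n$ gives
\[
\Psi(\varepsilon_M)\circ\theta_{FM}\circ\Phi(d_i)\circ\Phi(\varepsilon_K)
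=\Psi(\varepsilon_Md_i\varepsilon_K)\circ\theta_{FK},
\]
which does not depend on $i$. As $\Phi(\varepsilon_K)$ is surjective, the right
side of \eqref{descent} coequalizes $\Phi(d_0)$ and $\Phi(d_1)$. So
\eqref{descent} defines $\theta_M$. It is natural in $M$, because the other
three arrows in \eqref{descent} are natural and $\Phi(\varepsilon_M)$ is
surjective. For $M\in\Perm^n$ it is the given morphism, since that morphism
satisfies \eqref{descent}.
\end{proof}

\section{The symmetric monoidal structure}\label{monoidal}

We can now finish the proof of Theorem~\ref{main}.

\subsection{The structure isomorphisms and their coherence}
By Propositions~\ref{product}, \ref{faithful} and~\ref{enough}, the category
$\Perm$ contains $\Znil$ and is closed under $\tl$, and the fully faithful
functor $L:\Perm\to\LD$ takes $\tl$ to $\ox$ and $\Znil$ to the unit. Hence the
associativity, symmetry and unit isomorphisms of $\LD$ lift uniquely to natural
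isomorphisms on $\Perm$. The lifts satisfy the axioms of a symmetric monoidal
category, because their images under $L$ do.

By Lemma~\ref{coeq}, every functor $\SG^n\to\SG$ built with $\tl$ from the
variables and $\Znil$ preserves reflexive coequalizers. By
Lemma~\ref{extension}, the structure isomorphisms and their inverses therefore
extend to all square groups, and by uniqueness the extensions are again
mutually inverse. Each axiom, namely the pentagon, the triangle, the hexagons
and $\tau\tau=1$, is an equality of two natural transformations between such
functors. It holds on $\Perm$, and so by uniqueness it holds on $\SG$. Thus
$(\SG,\tl,\Znil)$ is a symmetric monoidal category.

It remains to read off the formulas. All elements lift to free square groups,
so by naturality we may assume that the square groups lie in $\Perm$. There, by
construction, the structure isomorphisms are those of $\Ab$ on the
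$\mathrm{ee}$-level and on $\Cok(P)$. On $\Cok(P)$ this agrees with every
formula of Theorem~\ref{main}. By Proposition~\ref{faithful} it is therefore
enough to compare values of $H$.

\subsection{Associativity}
By Proposition~\ref{product}, both $H((x\tl y)\tl z)$ and $H(x\tl(y\tl z))$ are
equal, up to bracketing, to
\[
(x|x)\ox(y|y)\ox Hz+(x|x)\ox Hy\ox\Delta z+Hx\ox\Delta y\ox\Delta z.
\]
Hence $\alpha((x\tl y)\tl z)=x\tl(y\tl z)$. Since $\alpha$ commutes with $P$,
we have $\alpha((a\ox b)\tb c)=a\tb(b\ox c)$. The other two assertions on
$\alpha$ follow from this, because
\[
(a\tb b)\tl z=(a\ox b)\tb\Delta z,\qquad x\tl(b\tb c)=(x|x)\tb(b\ox c)
\]
by (R5) and (R4).

\subsection{The unit}
In $\Znil$ we have $H(1)=0$ and $(1|1)=\Delta(1)=1$. So $H(1\tl x)=1\ox Hx$ and
$H(x\tl1)=Hx\ox1$, and the unit isomorphisms send $1\tl x$ and $x\tl1$ to $x$.

\subsection{Symmetry}
Since $\tau$ commutes with $P$, we have $\tau(a\tb b)=b\tb a$. Next,
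$-Hy\tb THx=P(Hy\ox tHx)$, and so by \eqref{basic}
\begin{align*}
H(y\tl x-Hy\tb THx)
&=(y|y)\ox Hx+Hy\ox\Delta x+Hy\ox tHx-tHy\ox Hx\\
&=(\Delta y+Hy)\ox Hx+Hy\ox\bigl((x|x)-Hx\bigr)\\
&=\Delta y\ox Hx+Hy\ox(x|x).
\end{align*}
This is $H(x\tl y)$ with its two factors interchanged. Hence
$\tau(x\tl y)=y\tl x-Hy\tb THx$.

\subsection{Abelian groups}
Finally, let $M$ and $N$ be any square groups with $M\ee=N\ee=0$. Then
$(M\tl N)\ee=0$, so $(M\tl N)\e$ is the cokernel of $P$. By
Proposition~\ref{product} this is $M\e\ox N\e$, with $x\tl y=x\ox y$. The
formulas for $\alpha$ and $\tau$ reduce to the usual ones. This completes the
proof of Theorem~\ref{main}.\qed

\end{document}
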